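\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbf A}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\wm}{\Gamma}
\newcommand{\Ssc}{\Sigma^{sc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lsoc}{\overline{\mathrm{soc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
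\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\supp}{supp}

\title[Smooth weight monoids]{A short proof of the combinatorial
characterization of smooth weight monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~Pezzini and B.~Van Steirteghem have characterized the weight monoids of
smooth affine spherical varieties. We give a short proof of their theorem which
needs neither the uniqueness theorems of I.~Losev nor the moduli scheme of
V.~Alexeev and M.~Brion. The main step is a proof of R.~Camus's smoothness
criterion by a comparison of Hilbert series.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $G$ be a connected complex reductive group and $X$ an affine spherical
$G$-variety, that is, a normal irreducible affine $G$-variety whose coordinate
ring is a multiplicity free $G$-module. The highest weights of $\C[X]$ form the
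\textbf{weight monoid} $\wm(X)$. Confirming a conjecture of Knop, Losev showed
that two smooth such varieties with the same weight monoid are isomorphic
\cite{Lo1}. Pezzini and Van Steirteghem then determined which monoids come from
smooth varieties \cite[Theorem~4.2]{PVS}.

In this paper we give a short proof of their theorem, which is stated in full as
Theorem~\ref{thm:general}. The proof in \cite{PVS} has two halves, and each
identifies a variety from its combinatorial invariants. The first half shows
that the set of spherical roots of a smooth $X$ is maximal for its weight
monoid. It uses the moduli scheme of \cite{AB} and the uniqueness theorem for
affine spherical varieties \cite[Theorem~1.2]{Lo1}. The second half is Camus's
smoothness criterion \cite{Ca}. It uses the uniqueness theorem for spherical
homogeneous spaces \cite[Theorem~1]{Lo2} and the classification of their simple
embeddings. We replace these tools by two elementary arguments.

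\begin{enumerate}[1.]
\item If a variety has the combinatorial data of a spherical module $E$, then
the grading of $\C[E]$ carries over to its coordinate ring. Weyl's dimension
formula shows that the Hilbert series is that of a polynomial ring. The
spherical roots show that the ring is finite over the subring generated in
degrees at most one. These two properties force it to be a polynomial ring over
its part of degree zero (Proposition~\ref{prop:compare}).
\item Spherical roots can be discarded by a degeneration. The degenerate variety
is singular, since a smooth one would admit no nontrivial equivariant
infinitesimal deformation (Proposition~\ref{prop:degen}). By the criterion,
smoothness depends only on the weight monoid and the spherical roots, and
maximality follows.
\end{enumerate}

The theorem is most explicit for $G$-saturated monoids, and we state that case
here. Choose a Borel subgroup $B\subset G$, with unipotent radical $U$, and a
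maximal torus $T\subset B$. We write $\Lambda$, $\Lambda^+$ and $S$ for the
weights, the dominant weights and the simple roots, and $\Xi^*$ for the dual of
a lattice $\Xi$. A submonoid $\wm\subset\Lambda^+$ is \textbf{normal} if it is
finitely generated and $\wm=\Z\wm\cap\Q_{\ge0}\wm$. It is
\textbf{$G$-saturated} if $\wm=\Z\wm\cap\Lambda^+$. We let $S^p(\wm)$ be the set
of $\alpha\in S$ whose coroot $\alpha^\vee$ vanishes on $\wm$.

\begin{definition}\label{def:roots}
The set $\Ssc(G)$ consists of the following elements $\sigma$ of $\N S$, where
the support of $\sigma$ is numbered as in Bourbaki.
\[
\begin{array}{ll|ll}
\supp\sigma&\sigma&\supp\sigma&\sigma\\ \hline
\mathsf A_1&\alpha,\ 2\alpha&
\mathsf B_3&\alpha_1+2\alpha_2+3\alpha_3\\
\mathsf A_1\times\mathsf A_1&\alpha+\alpha'&
\mathsf C_{n\ge3}&\alpha_1+2(\alpha_2+\dots+\alpha_{n-1})+\alpha_n\\
\mathsf A_{n\ge2}&\alpha_1+\dots+\alpha_n&
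\mathsf D_{n\ge4}&2(\alpha_1+\dots+\alpha_{n-2})+\alpha_{n-1}+\alpha_n\\
\mathsf A_3&\alpha_1+2\alpha_2+\alpha_3&
\mathsf F_4&\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4\\
\mathsf B_{n\ge2}&\alpha_1+\dots+\alpha_n&
\mathsf G_2&\alpha_1+\alpha_2\\
\mathsf B_{n\ge2}&2(\alpha_1+\dots+\alpha_n)&
\mathsf G_2&4\alpha_1+2\alpha_2
\end{array}
\]
Let $S^p\subset S$ be orthogonal to $\sigma$. We call $\sigma$
\textbf{compatible} with $S^p$ if $S^p$ contains all elements of $\supp\sigma$
orthogonal to $\sigma$, with two modifications. In type $\mathsf C_n$ nothing is
required of $\alpha_1$. For $\alpha_1+\dots+\alpha_n$ in type $\mathsf B_n$ the
requirement on $\alpha_n$ is $\alpha_n\notin S^p$.
\end{definition}

\begin{definition}\label{def:SigmaN}
Let $\wm$ be $G$-saturated. Then $\Sigma^N(\wm)$ is the set of all
$\sigma\in(\Ssc(G)\cap\Z\wm)\setminus S$ that are compatible with $S^p(\wm)$ and
satisfy the following:
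\begin{itemize}
\item[-] if $\sigma=2\alpha$ with $\alpha\in S$, then $\alpha^\vee$ is even on
$\Z\wm$;
\item[-] if $\sigma=\alpha+\beta$ with orthogonal $\alpha,\beta\in S$, then
$\alpha^\vee=\beta^\vee$ on $\Z\wm$.
\end{itemize}
We let $S_\wm$ be the largest subset $F\subset S$ for which some combination
$\sum_{\alpha\in F}c_\alpha\alpha^\vee$, with all $c_\alpha\in\Q_{>0}$, is
nonpositive on $\Sigma^N(\wm)$. It exists because such subsets are closed under
unions.
\end{definition}

\begin{definition}\label{def:admissible}
A triple consisting of a Dynkin diagram, a set of its simple roots and a subset
of its root lattice is \textbf{admissible} if it is isomorphic to a disjoint
union, possibly empty, of triples from this list:
\begin{enumerate}[1.]
\item $(S',S',\emptyset)$ with $S'$ connected;
\item $(\mathsf A_n,\{\alpha_2,\dots,\alpha_n\},\emptyset)$ with $n\ge1$;
\item $(\mathsf A_{2m},\{\alpha_1,\alpha_3,\dots,\alpha_{2m-1}\},
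\{\alpha_{2i-1}+2\alpha_{2i}+\alpha_{2i+1}:1\le i<m\})$ with $m\ge2$;
\item\label{it:AnAk} $(\mathsf A_n\times\mathsf A_k,
\{\alpha_{k+2},\dots,\alpha_n\},\{\alpha_i+\alpha_i':1\le i\le k\})$ with
$n>k\ge1$;
\item $(\mathsf C_n,\{\alpha_2,\dots,\alpha_n\},\emptyset)$ with $n\ge2$;
\item $(\mathsf D_5,\{\alpha_2,\alpha_3,\alpha_4\},
\{\alpha_2+2\alpha_3+\alpha_4+2\alpha_5\})$.
\end{enumerate}
\end{definition}

The following is \cite[Theorem~1.12]{PVS}. We deduce it from
Theorem~\ref{thm:general} at the end of Section~\ref{sec:smoothwm}.

\begin{theorem}\label{thm:saturated}
A $G$-saturated monoid $\wm$ is the weight monoid of a smooth affine spherical
$G$-variety if and only if
\begin{enumerate}[(a)]
\item the set $\{\alpha^\vee|_{\Z\wm}:\alpha\in S_\wm\setminus S^p(\wm)\}$ is
part of a basis of $(\Z\wm)^*$;
\item $\alpha+\beta\in\Z\wm$ whenever $\alpha,\beta\in S_\wm\setminus S^p(\wm)$
are distinct and $\alpha^\vee=\beta^\vee$ on $\Z\wm$; and
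\item $(S_\wm,S^p(\wm),\Sigma^N(\wm)\cap\Z S_\wm)$ is admissible.
\end{enumerate}
\end{theorem}

\begin{remark}
The 2015 arXiv version of \cite{PVS} prints item~\ref{it:AnAk} of the list with
$k\ge2$. The $\mathrm{GL}(3)\times\mathrm{GL}(2)$-module $\C^3\otimes\C^2$ shows
that $k=1$ must be allowed.
\end{remark}

\begin{remark}
The results on group actions that we quote for Theorem~\ref{thm:general} are
(F1)--(F5) of Section~\ref{subsec:luna}. Losev's work enters only through the
rule (F2), which fixes the lengths of the spherical roots appearing in the
statement. If that rule is taken as the definition of $\Ssc(X)$, then nothing
from \cite{Lo1,Lo2} is used. To pass to the explicit lists of
Theorem~\ref{thm:saturated} we use, as \cite{PVS} does, the existence part of
Luna's classification and the classification of spherical modules. We do not
simplify those two results.
\end{remark}

\begin{remark}
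\begin{enumerate}[(a)]
\item The closest antecedent of Proposition~\ref{prop:compare} known to us is
Brion's smoothness criterion \cite[\S4.2]{Br2}, which rests on a computation of
the multiplicity along an orbit. Gagliardi gave another proof of Camus's
criterion within the classification of spherical homogeneous spaces \cite{Ga}.
The recent numerical criterion of Gagliardi, Hofscheier and Pearson \cite{GHP}
builds on \cite{Ca,Ga}, and its proof includes a verification for 42 families of
spherical modules. Avdeev and Cupit-Foutou have reproved Losev's uniqueness
theorems by a detailed study of the moduli scheme \cite{ACF2}.
\item The degeneration in Proposition~\ref{prop:degen} is a partial version of
Popov's contraction \cite{Po}. The rigidity argument there is a direct form of
the idea behind \cite[Corollary~2.9]{AB}. The reduction to a slice in
Section~\ref{sec:camus} follows Camus. Lemmas~\ref{lem:affine},
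\ref{lem:slice} and~\ref{lem:dictionary} are known (see \cite{Kn1}, \cite{Lo2}
and \cite{BVS,ACF1}, respectively), and we include direct proofs.
\end{enumerate}
\end{remark}

\section{Spherical combinatorics and degenerations}\label{sec:comb}

\subsection{Luna invariants}\label{subsec:luna}
Let $X$ be a spherical $G$-variety, that is, a normal $G$-variety with a dense
$B$-orbit. Its \textbf{lattice} $\Lambda(X)$ consists of the weights $\lambda$
of the $B$-eigenvectors $f_\lambda\in\C(X)$, each of which is unique up to a
scalar. Evaluating a valuation on the $f_\lambda$ gives a linear form on
$\Lambda(X)$. The form given by a prime divisor $D$ is denoted by $\rho(D)$. The
forms given by the $G$-invariant $\Q$-valued valuations make up the polyhedral
cone $\V(X)$. The \textbf{spherical roots} of $X$ are the primitive elements of
$\Lambda(X)$ on the extremal rays of the cone dual to $-\V(X)$, and their set is
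$\Sigma(X)$.

The \textbf{colors} of $X$ are its $B$-stable prime divisors that are not
$G$-stable. A simple root $\alpha$ \textbf{moves} $D$ if the minimal parabolic
subgroup $P_\alpha\supset B$ does not stabilize $D$. The simple roots that move
no color form the set $S^p(X)$. Let $G/H$ be the open orbit and $\overline H$
the subgroup of $N_G(H)$ that fixes each of its colors. One puts
$\Ssc(X)=\Sigma(G/\overline H)$, and writes $\A(X)$ for the set of colors moved
by some element of $S\cap\Ssc(X)$.

If $X$ is affine, we decompose $R=\C[X]$ into simple modules as
$R=\bigoplus_{\lambda\in\wm(X)}R(\lambda)$. A \textbf{tail} of $X$ is a weight
$\lambda+\mu-\nu$ such that $R(\nu)$ is contained in the span $R(\lambda)R(\mu)$
of the products. All tails lie in $\N S$.

We shall use the following published facts.

\begin{enumerate}
\item[(F1)] The set $\Sigma(X)$ is linearly independent \cite{Br1}. If $X$ is
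affine, then $\Lambda(X)=\Z\wm(X)$ and the tails span the cone
$\Q_{\ge0}\Sigma(X)$; see \cite[Lemma~5.1]{Kn1}, \cite[\S6]{Kn2}.

\item[(F2)] The set $\Ssc(X)$ lies in $\Ssc(G)$. It arises from $\Sigma(X)$ by
doubling the elements of the following three kinds: those outside the root
lattice, $2\alpha_1+\alpha_2$ in type $\mathsf G_2$, and
$\alpha_1+\dots+\alpha_n$ in type $\mathsf B_n$ when
$\alpha_2,\dots,\alpha_n\in S^p(X)$. See \cite[\S7.1]{Lu3} and
\cite[Theorem~2]{Lo2}.

\item[(F3)] A simple root $\alpha\in\Ssc(X)$ moves exactly two colors. These take
the value $1$ on $\alpha$, and all other colors are nonpositive on $\alpha$. Any
other simple root moves at most one color. Two distinct simple roots, not both
in $\Ssc(X)$, move a common color exactly when they are orthogonal and their sum
is in $\Ssc(X)$. For every $\alpha\in S$,
\begin{equation}\label{eq:coroot}
\alpha^\vee|_{\Lambda(X)}=m_\alpha\sum_{D\text{ moved by }\alpha}\rho(D),
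\end{equation}
where $m_\alpha=2$ if $2\alpha\in\Ssc(X)$ and $m_\alpha=1$ otherwise. See
\cite{Lu2}, \cite[\S\S2--3]{Lu3} or \cite[\S30.10]{Ti}.

\item[(F4)] A commutative algebra $R$ with a rational $G$-action is a finitely
generated normal domain if and only if $R^U$ is one; see \cite{Po},
\cite[Appendix~D]{Ti}.

\item[(F5)] (Local structure theorem; \cite[\S1]{BLV}, \cite[\S4]{Ti}.) Let $X$
be affine and $f\in\C[X]$ a $B$-eigenvector. Let $P=P^u\rtimes L$ be the
stabilizer of the line $\C f$, where $T\subset L$. Then $X_f=\{f\ne0\}$ has a
closed $L$-stable subvariety $Z$ such that the action map $P^u\times Z\to X_f$
is an isomorphism.
\end{enumerate}

\subsection{Divisors and ideals}
For a normal monoid $\wm$, let $\wm^\vee\subset\Hom(\Z\wm,\Q)$ be its dual cone.
It is strictly convex. We write $\cE(\wm)$ for the set of primitive elements of
$(\Z\wm)^*$ on its extremal rays.

\begin{lemma}\label{lem:affine}
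Let $X=\Spec R$ be an affine spherical $G$-variety with weight monoid $\wm$.
\begin{enumerate}[(a)]
\item The forms $\rho(D)$ of the $B$-stable prime divisors are nonzero and span
the cone $\wm^\vee$. Moreover $S^p(X)=S^p(\wm)$.
\item The map $\rho$ is a bijection from the $G$-stable prime divisors to the
elements of $\cE(\wm)$ whose ray does not contain the form of any color.
\item For $v\in\wm^\vee\cap\V(X)$ the subspace
$I_v=\bigoplus_{\la v,\lambda\ra>0}R(\lambda)$ is an ideal. Every $G$-stable
prime ideal of $R$ is of this form.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $X$ is normal, $f_\lambda$ is regular exactly when
$\la\rho(D),\lambda\ra\ge0$ for all $D$. The ideal of $D$ contains a
$B$-eigenvector, so $\rho(D)\ne0$. By strict convexity, the sum in
\eqref{eq:coroot} therefore vanishes only when it is empty.

(b) Let $D$ be $G$-stable. Since $X$ is affine, the rational $G$-module
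$H^0(X,\mathcal O(D))$ is strictly larger than $R$, so it contains some
$f_\lambda\notin R$. Then $\la\rho(D),\lambda\ra=-1$, while
$\la\rho(D'),\lambda\ra\ge0$ for all $D'\ne D$. Thus $\rho(D)$ is primitive and
lies outside the cone spanned by the other $\rho(D')$. By (a) it spans an
extremal ray of $\wm^\vee$, and this ray contains no other $\rho(D')$.
Conversely, by (a) every extremal ray contains the form of some $B$-stable prime
divisor.

(c) If $R(\nu)\subset R(\lambda)R(\mu)$, then
$\la v,\nu\ra\ge\la v,\lambda\ra+\la v,\mu\ra$ by (F1). Hence $I_v$ is an ideal.
The zero ideal is $I_0$. Let $\mathfrak p\ne0$ be a $G$-stable prime ideal. On
the normalized blow-up of $\mathfrak p$, choose a prime divisor that dominates
the zero set of $\mathfrak p$. Its valuation $v$ is $G$-invariant, is
nonnegative on $R$ and has center $\mathfrak p$. So $R(\lambda)\subset\mathfrak
p$ exactly when $v(f_\lambda)>0$.
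\end{proof}

\subsection{Discarding spherical roots}

\begin{proposition}\label{prop:degen}
Let $Y$ be an affine spherical $G$-variety with weight monoid $\wm$, and let
$\Sigma$ be a proper subset of $\Ssc(Y)$. Then there is a \emph{singular} affine
spherical $G$-variety $Y_0$ with $\wm(Y_0)=\wm$ and $\Ssc(Y_0)=\Sigma$.
\end{proposition}

\begin{proof}
By (F1) there is $v\in(\Z\wm)^*$ that vanishes on $\Sigma$ and is positive on
$\Ssc(Y)\setminus\Sigma$. It is nonnegative on all tails and positive on at
least one. Put $R=\C[Y]$, and equip $\cR=R[t]$ with the $\C[t]$-bilinear product
\begin{equation}\label{eq:star}
a*b=\sum_\nu t^{\la v,\lambda+\mu-\nu\ra}(ab)_\nu
\qquad(a\in R(\lambda),\ b\in R(\mu)),
\end{equation}
where $(ab)_\nu$ is the component of $ab$ in $R(\nu)$. This is a commutative
$G$-algebra, because it is isomorphic to the subalgebra
$\bigoplus_\lambda t^{\la v,\lambda\ra}R(\lambda)[t]$ of $R[t,t^{-1}]$.

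The algebra $R_0=\cR/t\cR$ equals $R$ as a $G$-module, and $R_0^U=R^U$ as
algebras. By (F4), $Y_0=\Spec R_0$ is an affine spherical variety with weight
monoid $\wm$. Its tails are the tails of $Y$ on which $v$ vanishes, so they span
$\Q_{\ge0}\Sigma$. The varieties $Y_0$ and $Y$ have the same lattice and, by
Lemma~\ref{lem:affine}(a), the same set $S^p$. Hence $\Ssc(Y_0)=\Sigma$ by (F1)
and (F2).

Suppose that $Y_0$ is smooth. Let $m$ be the least positive value of $v$ on a
tail of $Y$. By \eqref{eq:star}, the inclusion $R\subset\cR$ induces an algebra
homomorphism $R_0\to\cR/t^m\cR$. By smoothness it lifts to an algebra
homomorphism
\[
s\colon R_0\to\cR/t^{m+1}\cR .
\]
We can take $s$ to be equivariant. Indeed, the lifts form an affine space under
$\Der(R_0,t^m\cR/t^{m+1}\cR)$. Let $W\subset R_0$ be a finite dimensional
submodule that generates $R_0$. Restriction to $W$ identifies the set of lifts
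with a $G$-stable affine subspace of the rational module
$\Hom(W,\cR/t^{m+1}\cR)$. By complete reducibility this subspace contains a
fixed point.

By Schur's lemma, $s$ is now multiplication by $1+c_\lambda t^m$ on
$R(\lambda)$, for some $c_\lambda\in\C$. Choose $a\in R(\lambda)$, $b\in R(\mu)$
and $\nu$ with $(ab)_\nu\ne0$ and $\la v,\lambda+\mu-\nu\ra=m$. The product of
$a$ and $b$ in $R_0$ has no component of type $\nu$, and neither does its image
under $s$. But the component of type $\nu$ of $s(a)*s(b)$ is $t^m(ab)_\nu\ne0$.
This contradiction shows that $Y_0$ is singular.
\end{proof}

\section{Camus's smoothness criterion}\label{sec:camus}

Throughout this section $X=\Spec R$ is an affine spherical $G$-variety with
weight monoid $\wm$.

\begin{definition}\label{def:socle}
\begin{enumerate}[1.]
\item Let $\cC(X)$ be the smallest face of $\wm^\vee$ containing
$\wm^\vee\cap\V(X)$. Equivalently, it is the largest face whose relative
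interior meets $\V(X)$.
\item Let $\D(X)$ be the set of $B$-stable prime divisors $D$ with
$\rho(D)\in\cC(X)$. It contains all the $G$-stable ones, and $\rho(\D(X))$ spans
$\cC(X)$ by Lemma~\ref{lem:affine}(a).
\item Let $S'$ be the set of simple roots that move no color outside $\D(X)$,
and put $\Sigma'=\Ssc(X)\cap\Z S'$. Note that $S^p(X)\subset S'$.
\item Let $\Delta'$ be the set of colors moved by some element of $S'$, and
$\A'$ the set of those moved by some element of $S'\cap\Sigma'$. For
$D\in\D(X)$ put $\rho'(D)=\rho(D)|_{\Z\Sigma'}$. The \textbf{localized socle} of
$X$ is the following datum on the Dynkin diagram of $S'$:
\[
\lsoc(X)=\bigl(S^p(X),\ \Sigma',\ \A',\ \Delta',\ \D(X)\setminus\Delta',\
\rho'\bigr).
\]
\end{enumerate}
\end{definition}

A \textbf{spherical module} is a module $E$ for a connected reductive group that
is spherical as a variety. Each simple submodule of $\C[E]$ is homogeneous. The
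degree therefore defines a linear form $\deg$ on $\Lambda(E)$, which vanishes on
the tails and is positive on $\wm(E)\setminus\{0\}$. Consequently
$\cC(E)=\wm(E)^\vee$, the set $\D(E)$ contains every $B$-stable prime divisor,
and $\lsoc(E)$ retains all simple roots and all spherical roots. It is called
the \textbf{socle} of $E$. Since $\C[E]$ is factorial and its units are
constant, $\lambda\mapsto\operatorname{div}f_\lambda$ is an isomorphism
$\Lambda(E)\to\Z^{\D(E)}$. In other words,
\begin{equation}\label{eq:basis}
(\rho(D))_{D\in\D(E)}\text{ is a basis of }\Lambda(E)^*.
\end{equation}

We say that $\lsoc(X)$ \textbf{is the socle of $E$} if $S'$ is identified with
the Dynkin diagram of the group acting on $E$ in such a way that the first two
entries of $\lsoc(X)$ and $\lsoc(E)$ are equal and the next three correspond
under bijections preserving $\rho'$. By (F3), the first three entries, with the
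values of $\rho'$ on $\A'$, determine $\Delta'$, the values of $\rho'$ on it,
and which roots of $S'$ move which of its elements. So the bijection
$\D(X)\to\D(E)$ can then be chosen to preserve also the relation ``moved by
$\alpha$'' for every $\alpha\in S'$.

\begin{theorem}[Camus]\label{thm:camus}
The variety $X$ is smooth if and only if $\lsoc(X)$ is the socle of a spherical
module and the tuple $(\rho(D))_{D\in\D(X)}$ extends to a basis of $(\Z\wm)^*$.
\end{theorem}

The main step is the next proposition. We precede it with an observation. Let
$Z=\Spec A$ be an affine spherical variety, and let $M$ be the group of
invertible elements of $\wm(Z)$. For $\chi\in M$ both $\chi$ and $-\chi$ are
dominant, so all coroots vanish on $M$ and $A(\chi)$ is a line spanned by a unit
$f_\chi$. Hence $A_0=\bigoplus_{\chi\in M}A(\chi)$ is a Laurent polynomial ring,
and for each $\lambda\in\wm(Z)$ multiplication gives an isomorphism
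\begin{equation}\label{eq:coset}
A_0\otimes A(\lambda)\cong\bigoplus_{\chi\in M}A(\lambda+\chi).
\end{equation}

\begin{proposition}\label{prop:compare}
Let $Z=\Spec A$ be an affine spherical variety for a connected reductive group
$L$, and $E$ a spherical module for a group with the same Dynkin diagram. Assume
that there is a surjective homomorphism $\pi\colon\Lambda(Z)\to\Lambda(E)$ such
that
\begin{enumerate}[(i)]
\item $\wm(Z)=\pi^{-1}(\wm(E))$;
\item $\la\alpha^\vee,\pi(\lambda)\ra=\la\alpha^\vee,\lambda\ra$ for all
$\lambda\in\Lambda(Z)$ and all simple roots $\alpha$;
\item $\pi$ maps $\Q_{\ge0}\Sigma(Z)$ onto $\Q_{\ge0}\Sigma(E)$.
\end{enumerate}
Then $Z$ is smooth.
\end{proposition}

\begin{proof}
Put $n=\dim E$. By (i) we have $M=\ker\pi$.

\underline{Step 1:} We grade $A$. By (iii) the form $\deg\circ\pi$ vanishes on
the tails of $Z$. So the spaces $A_k=\bigoplus_{\deg\pi(\lambda)=k}A(\lambda)$,
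for $k\ge0$, form a grading of $A$, and $A_0$ is the ring defined above. By (ii)
and Weyl's formula, $A(\lambda)$ has the same dimension as the submodule of
$\C[E]$ with highest weight $\pi(\lambda)$. By (i) and \eqref{eq:coset}, it
follows that $A_k$ is a free $A_0$-module of rank $\dim\C[E]_k$.

\underline{Step 2:} We show that the radical of the ideal $AA_1$ is
$A_+=\bigoplus_{k>0}A_k$. A minimal prime over $AA_1$ is $L$-stable. By
Lemma~\ref{lem:affine}(c) it equals $I_v$ for some $v\in\wm(Z)^\vee\cap\V(Z)$.
Being nonnegative on the group $M$, the form $v$ vanishes on it. Thus
$v=w\circ\pi$, and $w\in\wm(E)^\vee\cap\V(E)$ by (i) and (iii). Since $I_v$
contains $A_1$, the ideal $I_w$ of $\C[E]$ contains all linear forms, and
therefore all forms of positive degree. So $w$ is positive on
$\wm(E)\setminus\{0\}$, which means that $I_v=A_+$.

\underline{Step 3:} We show that $\varphi\colon\Sym_{A_0}(A_1)\to A$ is an
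isomorphism. Let $\mathfrak m$ be a maximal ideal of $A_0$ and put
$\bar A=A/\mathfrak mA$. By Step~1, both $\bar A$ and $\Sym(\bar A_1)$ have
Hilbert series $(1-t)^{-n}$. By Step~2, $\bar A/\bar A\bar A_1$ is finite
dimensional, so $\bar A$ is a finite module over $\Sym(\bar A_1)$. If
$\Sym(\bar A_1)\to\bar A$ had a nonzero kernel, this module would have Krull
dimension less than $n$, and its Hilbert series would have a pole of order less
than $n$ at $t=1$. Hence the map is injective, and it is bijective by equality
of the Hilbert series.

In each degree, $\varphi$ is thus a map between free $A_0$-modules of the same
finite rank that is bijective modulo every maximal ideal. So $\varphi$ is
bijective, and $Z\cong\Spec A_0\times\C^n$ is smooth.
\end{proof}

We apply the proposition to a slice of $X$. Choose $\lambda_0\in\wm$ with
$\cC(X)=\wm^\vee\cap\lambda_0^\perp$. Put $f=f_{\lambda_0}$, and let $P$, $L$
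and $Z$ be as in (F5). The $B$-stable prime divisors that meet $X_f$ are exactly
the elements of $\D(X)$. The simple roots of $L$ are those orthogonal to
$\lambda_0$, and by \eqref{eq:coroot} they form the set $S'$.

\begin{lemma}\label{lem:slice}
\begin{enumerate}[(a)]
\item $Z$ is an affine spherical $L$-variety with lattice $\Z\wm$, and
\[
\wm(Z)=\{\lambda\in\Z\wm:\la\rho(D),\lambda\ra\ge0\text{ for all }D\in\D(X)\}.
\]
\item The tails of $Z$ span the cone $\Q_{\ge0}\Sigma'$.
\item $X$ is smooth if and only if $Z$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (F5), $Z$ is normal and its coordinate ring is $A=R^{P^u}[f^{-1}]$. For
$\lambda\in\wm$, the space $R(\lambda)^{P^u}$ is the simple $L$-module of
highest weight $\lambda$. So $A$ is the increasing union of the multiplicity
free $L$-modules $f^{-k}R^{P^u}$, and $\wm(Z)=\wm-\N\lambda_0$. This is the
stated monoid, by Lemma~\ref{lem:affine}(a) and because
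$\la\rho(D),\lambda_0\ra$ is zero for $D\in\D(X)$ and positive for all other
$B$-stable prime divisors.

(b) After multiplication by powers of $f$, every tail of $Z$ comes from an
inclusion $A(\nu)\subset A(\lambda)A(\mu)$ with $\lambda,\mu,\nu\in\wm$. The
$T$-weights of $R(\lambda)$ lie in $\lambda-\N S$, and
$A(\lambda)=R(\lambda)^{P^u}$ is the sum of the weight spaces with weight in
$\lambda-\N S'$. Therefore $A(\lambda)A(\mu)$ is the sum of the weight spaces of
$R(\lambda)R(\mu)$ with weight in $\lambda+\mu-\N S'$. Testing whether $f_\nu$
lies in this space, we see that the tails of $Z$ are the tails of $X$ that
belong to $\N S'$. Since $\Q_{\ge0}S'$ is a face of $\Q_{\ge0}S$, they span
$\Q_{\ge0}\Sigma'$ by (F1).

(c) By (F5), $Z$ is smooth exactly when $X_f$ is. Every
$v\in\wm^\vee\cap\V(X)$ vanishes on $\lambda_0$, so by
Lemma~\ref{lem:affine}(c) no $G$-stable prime ideal contains $f$. In particular
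$X_f$ meets every irreducible component of the singular locus of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:camus}]
Assume first that the two conditions hold, and let $E$ be the spherical module.
Choose a bijection $D\mapsto D_E$ from $\D(X)$ to $\D(E)$ that preserves $\rho'$
and the relation ``moved by $\alpha$'' for $\alpha\in S'$. By \eqref{eq:basis}
we can define $\pi\colon\Z\wm\to\Lambda(E)$ by
\[
\la\rho(D_E),\pi(\lambda)\ra=\la\rho(D),\lambda\ra\qquad(D\in\D(X)).
\]
This map is surjective because the $\rho(D)$ are part of a basis. We check the
hypotheses of Proposition~\ref{prop:compare}. Condition (i) is
Lemma~\ref{lem:slice}(a). Condition (ii) follows from \eqref{eq:coroot}, applied
to $X$ and to $E$. Since $\rho'$ is preserved, $\pi$ sends each element of
$\Sigma'$ to the corresponding element of $\Ssc(E)$, so (iii) follows from
Lemma~\ref{lem:slice}(b). Hence $Z$ is smooth, and so is $X$.

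Assume now that $X$, and hence $Z=\Spec A$, is smooth. We first show that $Z$ is
the product of a torus and a module, which is an easy case of Luna's slice
theorem \cite{Lu1}. Take $v\in\V(X)$ in the relative interior of
$\cC(X)=\wm(Z)^\vee$. Then $v\in\V(Z)$ by Lemma~\ref{lem:slice}(b), so $I=I_v$
is an ideal of $A$, and $A=A_0\oplus I$. The highest weights of $I/I^2$ form
finitely many cosets of $M$. Let $W\subset I$ be the sum of the $A(\lambda)$
over a set of representatives. Then $I/I^2\cong A_0\otimes W$ by
\eqref{eq:coset}. Because $A$ and $A/I\cong A_0$ are smooth, the multiplication
map
\[
\psi\colon A_0\otimes\Sym W\to A
\]
induces isomorphisms $A_0\otimes\Sym^kW\cong I^k/I^{k+1}$ for all $k$. In
particular $\psi$ is injective. Since $\bigcap_kI^k=0$, every $A(\lambda)$
occurs in some $I^k/I^{k+1}$, and hence in the source of $\psi$. As $A$ is
multiplicity free, $\psi$ is also surjective.

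Thus $E=W^*$ is a spherical $L$-module with the same tails as $Z$, and
$\Z\wm=M\oplus\Lambda(E)$. The coroots of $L$ vanish on $M$, so
$S^p(E)=S^p(X)$ by Lemma~\ref{lem:affine}(a). Primitive elements of $\Lambda(E)$
are primitive in $\Z\wm$, so $\Ssc(E)=\Sigma'$ by Lemma~\ref{lem:slice}(b) and
(F2).

It remains to compare divisors. The projection
\[
q\colon X_f\cong P^u\times\Spec A_0\times E\to E
\]
is $P$-equivariant, where $P^u$ acts trivially on $E$. Any $B$-stable prime
divisor of $X_f$ lies in the zero set of a $B$-eigenvector of $\C[X_f]$, and
such an eigenvector is a unit times a $(B\cap L)$-eigenvector of $\C[E]$. Hence
$D\mapsto\overline{q^{-1}(D)}$ is a bijection $\D(E)\to\D(X)$. By equivariance
it preserves the relation ``moved by $\alpha$'' for $\alpha\in S'$. The form of
$q^{-1}(D)$ is zero on $M$ and equals $\rho(D)$ on $\Lambda(E)$. So $\lsoc(X)$
is the socle of $E$, and by \eqref{eq:basis} the tuple $(\rho(D))_{D\in\D(X)}$
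extends to a basis of $(\Z\wm)^*$.
\end{proof}

\section{Combinatorial characterization of smooth weight monoids}
\label{sec:smoothwm}

We now state and prove the general theorem, with the notation of \cite{PVS}. Let
$\wm$ be a normal submonoid of $\Lambda^+$. A subset $\Sigma\subset\Ssc(G)$ is
\textbf{adapted} to $\wm$ if some affine spherical $G$-variety $X$ has
$\wm(X)=\wm$ and $\Ssc(X)=\Sigma$. We write $\Ssc(\wm)$ for the set of $\sigma$
such that $\{\sigma\}$ is adapted. For $\alpha\in S\cap\Z\wm$ we put
\[
a(\alpha)=\bigcup_{\delta\in\cE(\wm),\ \la\delta,\alpha\ra=1}
\{\delta,\ \alpha^\vee|_{\Z\wm}-\delta\}.
\]

\begin{definition}\label{def:invariants}
Let $\Sigma$ be adapted to $\wm$.
\begin{enumerate}[1.]
\item The set $\Delta(\wm,\Sigma)$ of \textbf{colors}, with its map $\rho$ to
$(\Z\wm)^*$, is built as follows.
\begin{itemize}
\item[-] Each $\alpha\in S\cap\Sigma$ moves two colors $D_\alpha^\pm$, with
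$\{\rho(D_\alpha^+),\rho(D_\alpha^-)\}=a(\alpha)$. (The proof of
Lemma~\ref{lem:dictionary} shows that $a(\alpha)$ has one or two elements.)
Colors attached to different roots in $S\cap\Sigma$ are identified when they
have the same image under $\rho$.
\item[-] Each $\alpha\in S$ with $2\alpha\in\Sigma$ moves one color $D_\alpha$,
with $\rho(D_\alpha)=\frac12\alpha^\vee|_{\Z\wm}$.
\item[-] Each remaining $\alpha\in S\setminus S^p(\wm)$ moves one color
$D_\alpha$, with $\rho(D_\alpha)=\alpha^\vee|_{\Z\wm}$. We identify $D_\alpha$
and $D_\beta$ when $\alpha\perp\beta$ and $\alpha+\beta\in\Sigma$.
\end{itemize}
\item $\cC(\wm,\Sigma)$ is the largest face of $\wm^\vee$ whose relative
interior contains a form that is nonpositive on $\Sigma$.
\item $\cF(\wm,\Sigma)$ consists of the colors $D$ with
$\rho(D)\in\cC(\wm,\Sigma)$.
\item $\cB(\wm,\Sigma)$ consists of the $\delta\in\cE(\wm)\cap\cC(\wm,\Sigma)$
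whose ray does not meet $\rho(\cF(\wm,\Sigma))$. For these we put
$\rho(\delta)=\delta$.
\item $\D(\wm,\Sigma)$ is the disjoint union of $\cF(\wm,\Sigma)$ and
$\cB(\wm,\Sigma)$.
\item $S(\wm,\Sigma)$ consists of the simple roots that move no color outside
$\cF(\wm,\Sigma)$.
\item $\lsoc(\wm,\Sigma)$ is given by the formulas of
Definition~\ref{def:socle}, with $S^p(\wm)$, $\Sigma$, $\D(\wm,\Sigma)$ and
$S(\wm,\Sigma)$ in place of $S^p(X)$, $\Ssc(X)$, $\D(X)$ and $S'$.
\end{enumerate}
\end{definition}

\begin{theorem}[Pezzini--Van Steirteghem]\label{thm:general}
A normal submonoid $\wm$ of $\Lambda^+$ is the weight monoid of a smooth affine
spherical $G$-variety if and only if some subset $\Sigma\subset\Ssc(\wm)$ has
the following properties:
\begin{enumerate}[(1)]
\item $\Sigma$ is adapted to $\wm$, and is maximal among the subsets of
$\Ssc(\wm)$ adapted to $\wm$;
\item $\lsoc(\wm,\Sigma)$ is the socle of a spherical module;
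\item the tuple $(\rho(D))_{D\in\D(\wm,\Sigma)}$ extends to a basis of
$(\Z\wm)^*$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:dictionary}
Let $X$ be an affine spherical $G$-variety with $\wm(X)=\wm$ and
$\Ssc(X)=\Sigma$. Then $\D(X)$ is identified with $\D(\wm,\Sigma)$, compatibly
with $\rho$, in such a way that $\lsoc(X)=\lsoc(\wm,\Sigma)$.
\end{lemma}

\begin{proof}
Let $\alpha\in S\cap\Sigma$, and let $D^\pm$ be the colors of $X$ that it moves.
The forms of $G$-stable divisors lie in $\V(X)$. So by (F3), $D^+$ and $D^-$ are
the only $B$-stable prime divisors whose forms are positive on $\alpha$. These
two forms take the value $1$ on $\alpha$, so they are primitive. By
Lemma~\ref{lem:affine}(a), the elements of $\cE(\wm)$ that are positive on
$\alpha$ therefore form a nonempty subset of $\{\rho(D^+),\rho(D^-)\}$. Now
\eqref{eq:coroot} gives $a(\alpha)=\{\rho(D^+),\rho(D^-)\}$.

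Let $D$ and $D'$ be colors of $X$ moved by distinct roots
$\alpha,\beta\in S\cap\Sigma$, respectively, with $\rho(D)=\rho(D')$. Then
$\la\rho(D),\beta\ra=1$, so $\beta$ moves $D$. If $D\ne D'$, then
\eqref{eq:coroot} would give $\la\beta^\vee,\alpha\ra=2$, which is impossible.
Hence $D=D'$.

Together with (F3) and $S^p(X)=S^p(\wm)$, this identifies the colors of $X$ with
$\Delta(\wm,\Sigma)$, respecting $\rho$ and the relation ``moved by''. We have
$\cC(X)=\cC(\wm,\Sigma)$ by definition. Finally, Lemma~\ref{lem:affine}(b)
identifies the $G$-stable prime divisors with $\cB(\wm,\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Theorem~\ref{thm:camus} and Lemma~\ref{lem:dictionary}, an affine spherical
variety $X$ with $\wm(X)=\wm$ and $\Ssc(X)=\Sigma$ is smooth if and only if
$\Sigma$ satisfies (2) and (3). Condition (1) provides such a variety, so the
conditions are sufficient.

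Conversely, let $X$ be smooth with weight monoid $\wm$, and put
$\Sigma=\Ssc(X)$. This set is adapted and satisfies (2) and (3). By
Proposition~\ref{prop:degen} all its subsets are adapted, so
$\Sigma\subset\Ssc(\wm)$. Suppose that an adapted set $\Ssc(Y)$ contains
$\Sigma$ strictly. Then Proposition~\ref{prop:degen} yields a singular $Y_0$
with $\wm(Y_0)=\wm$ and $\Ssc(Y_0)=\Sigma$. But $Y_0$ is smooth by the first
paragraph. Hence (1) holds.
\end{proof}

To make the conditions explicit for $G$-saturated monoids, we quote two
classification results.

\begin{enumerate}
\item[(F6)] (\cite[\S\S6--7]{Lu3} and \cite[Theorem~1.2.3]{BP}; see
\cite[\S\S2.2--2.3]{BVS}.) Let $\Xi\subset\Lambda$ be a sublattice, let
$S^p\subset S$ and $\Sigma\subset\Ssc(G)\cap\Xi$, and let $\A$ be a finite set
with a map $\rho\colon\A\to\Xi^*$. These are the invariants $\Lambda(X)$,
$S^p(X)$, $\Ssc(X)$, $\A(X)$ of a spherical homogeneous space $X$ if and only if
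the following hold:
\begin{itemize}
\item[-] $S^p$ is orthogonal to $\Xi$, and each $\sigma\in\Sigma$ is compatible
with $S^p$;
\item[-] $\A$ is the union of the sets
$\A(\alpha)=\{D:\la\rho(D),\alpha\ra=1\}$ for $\alpha\in S\cap\Sigma$; each of
these has two elements, whose forms add up to $\alpha^\vee|_\Xi$; and
$\la\rho(D),\sigma\ra\le0$ for $\sigma\in\Sigma$ unless $\sigma\in S$ and
$D\in\A(\sigma)$;
\item[-] if $\alpha\in S$ and $2\alpha\in\Sigma$, then $\alpha\notin\Xi$, and
$\alpha^\vee$ is even on $\Xi$ and nonpositive on $\Sigma\setminus\{2\alpha\}$;
\item[-] if $\alpha,\beta\in S$ are orthogonal and $\alpha+\beta\in\Sigma$, then
$\alpha^\vee=\beta^\vee$ on $\Xi$.
\end{itemize}
\item[(F7)] Consider the spherical modules $E$ that have no invariant prime
divisor and no simple root in $\Ssc(E)$. The triples formed by their Dynkin
diagram, $S^p(E)$ and $\Ssc(E)$ are exactly the admissible ones. This is read
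off from the list of spherical modules in \cite[\S5]{Kn3} or \cite[\S2]{Ga}.
\end{enumerate}

The deduction below follows the outline of the one in \cite{PVS}.

\begin{proof}[Proof of Theorem~\ref{thm:saturated}]
All coroots are restricted to $\Z\wm$ in this proof. As $\wm$ is $G$-saturated,
it is normal and $\wm^\vee$ is spanned by the simple coroots. Let $\Sigma$ be
obtained from $\Sigma^N(\wm)$ by replacing $2\alpha$ with $\alpha$ whenever
$\alpha\in S\cap\Z\wm$.

\underline{Step 1:} Every adapted set $\Ssc(X)$ lies in $\Sigma$. Let
$\alpha\in S\cap\Ssc(X)$. The only simple coroot that is positive on $\alpha$ is
$\alpha^\vee$, so $a(\alpha)=\{\frac12\alpha^\vee\}$. Thus $\alpha^\vee$ is even
and $\alpha\in\Sigma$. The other elements of $\Ssc(X)$ lie in $\Sigma$ by the
necessity of the conditions in (F6).

\underline{Step 2:} The set $\Sigma$ is adapted. We apply (F6) to $\Z\wm$,
$S^p(\wm)$ and $\Sigma$, giving each $\alpha\in S\cap\Sigma$ two colors with
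form $\frac12\alpha^\vee$. Only one condition is not immediate: if $\alpha$ or
$2\alpha$ is in $\Sigma$, and $\sigma\in\Sigma$ is not a multiple of $\alpha$,
then $\la\alpha^\vee,\sigma\ra\le0$.

Suppose that $\la\alpha^\vee,\sigma\ra>0$, so that $\alpha\in\supp\sigma$. Since
$2\alpha\in\Z\wm$, the root $\alpha$ has no neighbor in $S^p(\wm)$, and
$\alpha^\vee$ differs from every other simple coroot. The latter fact excludes
support of type $\mathsf A_1\times\mathsf A_1$. For the other entries of
Definition~\ref{def:roots}, compatibility puts a neighbor of $\alpha$ in
$S^p(\wm)$, except when $\sigma=\alpha_1+\alpha_2$ in type $\mathsf A_2$,
$\mathsf B_2$ or $\mathsf G_2$. In those cases $\la\alpha^\vee,\sigma\ra=1$,
although $\alpha^\vee$ is even.

We obtain a homogeneous space $G/H$. The forms of its colors are positive
multiples of the $\alpha^\vee$ with $\alpha\notin S^p(\wm)$, and each such
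$\alpha$ occurs. So the highest weights of $\C[G/H]$ form the monoid
$\Z\wm\cap\Lambda^+=\wm$. These forms are nonzero and span a strictly convex
cone, so $G/H$ is quasi-affine \cite[Theorem~6.7]{Kn1}. By (F4), $\Spec\C[G/H]$
is then an affine spherical variety with open orbit $G/H$, and $\Sigma$ is
adapted.

\underline{Step 3:} By Steps 1 and 2 and Proposition~\ref{prop:degen}, we have
$\Sigma=\Ssc(\wm)$, and this is the only set satisfying condition (1) of
Theorem~\ref{thm:general}. We translate (2) and (3). The face $\cC(\wm,\Sigma)$
is spanned by the simple coroots it contains, and it contains every form in
$\wm^\vee$ that is nonpositive on $\Sigma$. Hence
\[
S_\wm=\{\alpha\in S:\alpha^\vee\in\cC(\wm,\Sigma)\}=S(\wm,\Sigma).
\]
Moreover $\cB(\wm,\Sigma)=\emptyset$, and $\D(\wm,\Sigma)$ is the set of colors
moved by $S_\wm$. So the fifth entry of $\lsoc(\wm,\Sigma)$ is empty.

Each of (3) and (c) implies $S_\wm\cap\Sigma=\emptyset$. For (3), this is
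because a root in $S_\wm\cap\Sigma$ moves two colors with the same form. For
(c), it is because no admissible triple contains the double of a simple root. We
may therefore assume that $S_\wm\cap\Sigma=\emptyset$. Then
$\Sigma\cap\Z S_\wm=\Sigma^N(\wm)\cap\Z S_\wm$, and (2) is equivalent to (c) by
(F7).

Finally, assume (c). Then $\D(\wm,\Sigma)$ consists of the colors $D_\alpha$
with $\alpha\in S_\wm\setminus S^p(\wm)$, and $\rho(D_\alpha)=\alpha^\vee$. So
(3) holds exactly when (a) holds and $\rho$ is injective on $\D(\wm,\Sigma)$.
Injectivity implies (b), because $D_\alpha=D_\beta$ with $\alpha\ne\beta$
requires $\alpha+\beta\in\Sigma$. Conversely, assume (b), and let
$\alpha,\beta\in S_\wm\setminus S^p(\wm)$ be distinct with
$\alpha^\vee=\beta^\vee$. Adjacent roots outside $S^p(\wm)$ occur only in
item~\ref{it:AnAk} of Definition~\ref{def:admissible}, and there their coroots
differ on some $\alpha_i+\alpha_i'$. So $\alpha\perp\beta$. By (b) and
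Definition~\ref{def:SigmaN} we get $\alpha+\beta\in\Sigma$, that is,
$D_\alpha=D_\beta$.
\end{proof}

\end{document}
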